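\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\Alow}{\mathcal A_{\mathrm{low}}}
\newcommand{\Aup}{\mathcal A_{\mathrm{up}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\mathrm{Var}}

\title{The force law for driven translocation of a Rouse polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Gaussian chain of $N$ beads in $\R^d$ that is driven through a pore in a hard membrane by a chemical potential difference $f$. Beads may cross the pore in both directions. Kantor and Kardar predicted that the translocation time $\tau$ is of order $N^{3/2}/f$. We confirm the power of $N$ and show that the power of $f$ is different. For $N^{-1+\varepsilon}\le f\le O(1)$,
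$$\sqrt{2f}\,N^{-3/2}\,\tau\overset{d}{\longrightarrow}\int_0^1|\gamma(u)|\,du,$$
where $\gamma$ is a Brownian meander in a half-space. For more general initial conformations, $\sqrt{2f}\,\tau$ is asymptotic to the sum of the initial distances of the beads from the pore.

The main step is to show that the pore holds the chain at tension $\sqrt{2f}$. This is a local equilibrium estimate at a moving boundary, which we prove by a multiscale bound on the cost of moving one bead through the pore.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Translocation is the passage of a long chain molecule through a narrow pore in a membrane. It underlies nanopore sequencing and has a large physics literature \cite{SP,Mu,LN,KK,Sa,VPBB,RG,DRMV,IBAS}. We consider the ideal, or Rouse, chain in any dimension $d\ge1$. It has $N$ beads $x_n=(h_n,y_n)\in\R\times\R^{d-1}$ and elastic energy $H(x)=\frac12\sum_{n<N}|x_{n+1}-x_n|^2$. The membrane is the hyperplane $\{h=0\}$, and the pore is the disc of fixed radius $r>0$ about the origin. The chain crosses the membrane once, through the pore, so it lies in one of the cells
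\[
\Omega_s=\{h_1,\dots,h_s\le0\le h_{s+1},\dots,h_N,\quad |y_s|\le r,\quad |y_{s+1}|\le r\},\qquad 1\le s\le N-1 .
\]
The first $s$ beads are on the \emph{trans} side and the others are on the \emph{cis} side. A bead that passes to the trans side lowers the energy by $f>0$. The equilibrium measure $\mu$ therefore has density proportional to $e^{fs-H(x)}$ on $\Omega_s$.

The chain performs the Langevin dynamics that is reversible for $\mu$. Away from the membrane this is
\[
dx_n=(\Delta x)_n\,dt+\sqrt2\,dB_n,\qquad (\Delta x)_n=\sum_{m\sim n}(x_m-x_n),
\]
where $m\sim n$ means that $m$ and $n$ are adjacent in $\{1,\dots,N\}$. The beads are reflected at the membrane, and they cross the pore one at a time in either direction. A precise construction is given in Section~\ref{sec:diffusion}. The chain starts in $\Omega_1$. We let $\tau_m$ be the first time that $m$ beads are on the trans side, and we call $\tau=\tau_{N-1}$ the \emph{translocation time}. The problem is to find how $\tau$ depends on $N$ and $f$.

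The early theories \cite{SP,Mu,LN} assume that both halves of the chain stay in equilibrium. With a constant mobility at the pore this gives $\tau\approx N/f$. Kantor and Kardar \cite{KK} pointed out that the assumption fails for long chains. For a chain of size $N^\nu$ they proposed $N^{1+\nu}/f$ as a lower bound and as the true order, with $\nu=\frac12$ for the ideal chain. They also noted that their formula crosses over to the unforced one at $f\approx N^{-\nu}$, whereas the energy balance suggests $f\approx N^{-1}$. Vocks, Panja, Barkema and Ball \cite{VPBB} disputed the bound and proposed the exponent $(1+2\nu)/(1+\nu)$. The tension propagation theory of Sakaue \cite{Sa}, developed in \cite{RG,DRMV,IBAS}, supports the exponent $1+\nu$. It takes the mechanical force at the pore as an input. These arguments are heuristic or numerical, and we know of no proof of them in the literature. The following theorem settles the problem for the ideal chain.

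\begin{theorem}\label{thm:eq}
Fix $\varepsilon,f_0>0$. Let $N^{-1+\varepsilon}\le f=f_N\le f_0$, and start the chain from $\mu(\,\cdot\mid\Omega_1)$. Let $\gamma:[0,1]\to\R^d$ have a Brownian meander as its first coordinate and independent Brownian motions as its other coordinates. Then, in the uniform topology,
\[
\Big\{\sqrt{2f}\,N^{-3/2}\,\tau_{\lceil u(N-1)\rceil}\Big\}_{0<u\le1}\overset{d}{\longrightarrow}\Big\{\int_0^u|\gamma(v)|\,dv\Big\}_{0<u\le1},\qquad N\to\infty .
\]
\end{theorem}

Thus the exponent $\frac32$ of \cite{KK} is correct, but for weak driving the typical time $N^{3/2}f^{-1/2}$ is much smaller than the proposed lower bound. At $f=1/N$ the new formula gives $N^2$, the relaxation time of the free chain, so the mismatch noted in \cite{KK} disappears. For $f\le1/N$ the total driving energy is at most $1$. Hence the theorem covers the whole driven regime, up to the factor $N^\varepsilon$.

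The limit is random, and the next theorem shows that its randomness comes entirely from the initial conformation. This was predicted for strong driving by Saito and Sakaue \cite{SS}; see also \cite{SIA}. The \emph{profile} of $x$ at scale $R$ is the piecewise linear function on $[0,1]$ that equals $x_n/R$ at $n/N$ and is constant on $[0,1/N]$.

\begin{theorem}\label{thm:gen}
Fix $\varepsilon,f_0,C_0>0$. Let $f=f_N\le f_0$ and $R=R_N$ satisfy
\begin{equation}\label{eq:range}
R\le N^{1-\varepsilon}\sqrt f,\qquad R^3\sqrt f\ge N^{1+\varepsilon}.
\end{equation}
Suppose that the initial law is supported on $\Omega_1$ and has density at most $e^{C_0fN}$ with respect to $\mu$. Suppose also that the initial profiles at scale $R$ are tight in $C([0,1],\R^d)$. Then
\[
\frac1{NR}\max_{1\le m<N}\Big|\sqrt{2f}\,\tau_m-\sum_{n\le m}|x_n(0)|\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

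For fixed $f$ one may take $R=N^\nu$ with any $\nu\in(\frac13,1)$. This gives the exponent $1+\nu$ for a Rouse chain released from a swollen conformation.

\subsection{Related models}
The closest rigorous work concerns the dynamics of a lattice polymer pinned to a substrate \cite{CMT}. Lacoin \cite{La} proved that for infinite attraction the diffusive scaling limit is a Stefan problem. In that case contacts are never released, and the area under the polymer decreases at an explicit rate. We also follow an area, but our pore is reversible. The rate is not visible in the rules of the dynamics, and it has to be derived from a local equilibrium. For this we use the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}, in the form presented in \cite{KL}. Since $f$ may be polynomially small, the usual compactness argument must be replaced by a quantitative one. The free boundary problem behind our result is the heat equation with a prescribed slope at the boundary, studied by Caffarelli and V\'azquez \cite{CV}.

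\subsection{Further directions and open problems}
Our results concern a chain without self-avoidance or hydrodynamic interactions, and they give convergence in distribution rather than convergence of $\E\tau$. The self-avoiding case remains open.

The second condition in \eqref{eq:range} says that the thermal displacement $t^{1/4}$ of a bead stays below $R$ during the translocation. For a more compact initial conformation, the same heuristic suggests $\tau\approx N\tau^{1/4}$.

\begin{conj}
If $f$ is fixed and all the beads start within bounded distance of the pore, then $\tau=N^{4/3+o(1)}$.
\end{conj}

The value $\frac43$ is the exponent of \cite{VPBB} at $\nu=\frac12$.

\section{The tension at the pore and proof outline}

\subsection{The diffusion}\label{sec:diffusion}
The state space $\Omega$ is obtained by gluing each $\Omega_s$ to $\Omega_{s+1}$ along their common face, on which bead $s+1$ lies in the pore. We write $s=s(x)$ for the largest index of a cell that contains $x$. The form
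\[
\cE(g)=\int|\nabla g|^2\,d\mu
\]
is closable on compactly supported Lipschitz functions. Its closure is a regular, strongly local Dirichlet form, whose domain $\mathcal D$ contains all Lipschitz functions. We let $X(t)=(x_n(t))_{n\le N}$ be the associated diffusion \cite[Chapter 7]{FOT}. We use three standard properties.

First, there is a standard Brownian motion $B$ in $\R^{dN}$ such that the continuous processes
\begin{equation}\label{eq:sko}
\Gamma_n(t)=x_n(t)-x_n(0)-\int_0^t(\Delta x)_n\,dt'-\sqrt2\,B_n(t)
\end{equation}
act only at the membrane. That is, the $h$-component of $\Gamma_n$ is constant while $h_n\ne0$, and its $y$-component is constant while $|y_n|>r$. To see this, let $\psi$ be smooth and compactly supported in $\{h\neq0\}$ or in $\{|y|>r\}$. The gradient of $\psi(h_n)$, respectively $\psi(y_n)$, is tangent to the boundary of every cell. So these functions lie in the domain of the generator, and the claim follows from the locality of the Fukushima decomposition \cite[Chapter 5]{FOT}.

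Second, bead $n$ cannot change sides while $|y_n|>r$, because the cells $\Omega_{n-1}$ and $\Omega_n$ are then inaccessible.

Third, let $\rho_t$ be the density of $X(t)$ with respect to $\mu$. If $\rho_0\le e^{C_0fN}$, the entropy production is bounded by the initial entropy:
\begin{equation}\label{eq:diss}
\int_0^\infty\cE(\sqrt{\rho_t})\,dt\le C_0fN .
\end{equation}

\subsection{The scales}
Put $\sigma=\sqrt{2f}$ and $T=NR/\sigma$. Both theorems will be deduced from the following statement.

\begin{prop}\label{prop:main}
Assume the hypotheses of Theorem~\ref{thm:gen}. Suppose that almost surely the initial profile is within $o(1)$ of a deterministic continuous function $\gamma$, where the $o(1)$ is deterministic. Then for each $u\in(0,1]$,
\[
\tau_{\lceil u(N-1)\rceil}/T\longrightarrow\int_0^u|\gamma(v)|\,dv\quad\text{in probability.}
\]
\end{prop}

Until Section~\ref{sec:final} we work under these assumptions. They imply that the first coordinate of $\gamma$ is nonnegative and that $\gamma(0)=0$. In particular $|x_1(0)|=o(R)$. From \eqref{eq:range},
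\begin{equation}\label{eq:scales}
fN\ge N^{2\varepsilon},\qquad R\sqrt f\ge N^{\varepsilon},\qquad T\le N^{2-\varepsilon},\qquad T\le R^4N^{-\varepsilon}.
\end{equation}
Let $L=\log N$ and $\kappa=\varepsilon/20$. Choose $\delta=\delta_N\to0$ so slowly that $\delta\ge L^{-1/8}$ and $|x_1(0)|=o(\delta R)$. Let $\ell$, $k$ and $K$ be the largest powers of two not exceeding
\[
R/\sigma,\qquad \delta R/\sigma\qquad\text{and}\qquad N^\kappa/f,
\]
respectively. Then $1\ll K\ll k\ll\ell\ll N$. We also set
\[
M=\delta^{-1/2},\qquad \vartheta=\frac{Mf}{\ell},\qquad A=1+\max|\gamma|,\qquad t_*=2AT,\qquad \cS=\{\max_n|x_n|\le AR\}.
\]
We fix $\eta\in(0,\frac14)$. Constants $c,C$ may depend on all the fixed parameters, but not on $N$.

The slopes of the chain on the two sides of the pore, at scale $j$, are
\[
\xi_j^+=\frac{x_{s+1+j}-x_{s+1}}j,\qquad \xi_j^-=\frac{x_{s-j}-x_s}j .
\]
Here and below, $x_n=x_N$ for $n>N$ and $x_n=x_1$ for $n<1$.

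\subsection{Proof outline}
We begin with a heuristic. A stretch of $j$ bonds with end-to-end vector $z$ has free energy $|z|^2/2j$. Moving one bead through the pore therefore changes the free energy by
\[
-f+\tfrac12|\xi^+|^2-\tfrac12|\xi^-|^2 .
\]
The free energy of a stretched chain is used in the same way in \cite[Section II.B]{KK}. The trans side is slack, so the pore should adjust until $|\xi^+|=\sigma$. Away from the pore the chain follows the heat equation, for which the slope is the flux. Hence $\sum_n|x_n|$ should decrease at rate $\sigma$. The disturbed part of the chain is a travelling wave of about $\ell$ beads.

The proof has three steps. In Section~\ref{sec:apriori} we subtract the thermal noise and obtain pathwise maximum principles. These show that the trans side is slack. In Section~\ref{sec:balance} we prove the force balance for every law with Dirichlet form at most $\vartheta$, which exceeds the average entropy production by a factor of order $M$. The balance is established at scale $K$ and then transferred to scale $k$. In Section~\ref{sec:time} we bound $\tau_m$ from above with a convex functional of the chain, and from below with a piecewise linear one.

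\section{A priori bounds on the conformation}\label{sec:apriori}

Let $Z$ solve $dZ=\Delta Z\,dt+\sqrt2\,dB$ with $Z(0)=0$, and put
\[
v=X-Z,\qquad \theta=1+r+|x_1(0)|+\max_n\sup_{t\le t_*}|Z_n(t)| .
\]
Since $t_*\le N^2$, each coordinate of $Z$ has variance at most $C\sqrt T$ up to time $t_*$. The usual bound on Gaussian suprema, together with \eqref{eq:scales}, gives
\begin{equation}\label{eq:theta}
\E\theta^2\le CL\sqrt T+o(\delta^2R^2)=o(\sigma^2k^2).
\end{equation}
Let $\mathfrak B=\{|h|\le\theta,\ |y|\le\theta\}\subset\R^d$, and let $D(\cdot)$ be the distance to $\mathfrak B$. Then $|x_n|-3\theta\le D(v_n)\le|x_n|$. For $a>0$ define
\[
G_a=\begin{cases}D^2/2a&\text{if }D\le a,\\ D-a/2&\text{if }D>a.\end{cases}
\]
This function is convex, its gradient is $1/a$-Lipschitz, and $|\nabla G_a|=\min(1,D/a)$. Let $p_t(n,m)$ be the heat kernel of $\Delta$.

\begin{lem}\label{lem:path}
Almost surely, the following hold for all $0\le t'\le t\le t_*$ and all $n$.
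\begin{enumerate}
\item $\displaystyle\frac d{dt}G_a(v_n)\le(\Delta G_a(v))_n-\frac a2\sum_{m\sim n}|\nabla G_a(v_m)-\nabla G_a(v_n)|^2$.
\item $|x_n(t)|\le\sum_mp_{t-t'}(n,m)|x_m(t')|+3\theta$.
\item If $n\le s(X(t))$, then $v_n(t)\in\mathfrak B$ and $|x_n(t)|\le3\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be a convex $C^1$ function with $\partial_hG=0$ on $\{|h|\le\theta\}$ and $\nabla_yG=0$ on $\{|y|\le\theta\}$. Write $v_n=(v_n^h,v_n^y)$. If $|v_n^h|<\theta$, then $G$ does not depend on $h$ near $v_n$. If $|v_n^h|\ge\theta$, then $h_n\neq0$, so the $h$-component of $\Gamma_n$ in \eqref{eq:sko} is locally constant. The same alternative holds for $v_n^y$. Hence $G(v_n(t))$ is continuously differentiable, and
\[
\frac d{dt}G(v_n)=\nabla G(v_n)\cdot(\Delta v)_n=(\Delta G(v))_n-\sum_{m\sim n}\big[G(v_m)-G(v_n)-\nabla G(v_n)\cdot(v_m-v_n)\big].
\]
Each bracket is nonnegative, so $G(v)$ is a subsolution of the heat equation. When $\nabla G$ is $1/a$-Lipschitz, each bracket is at least $\frac a2|\nabla G(v_m)-\nabla G(v_n)|^2$. This proves (1). Part (2) follows from the comparison principle for $G_a(v)$ on letting $a\to0$.

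For (3), the subsolution $(-v_n^h-\theta)_+^2$ vanishes at time $0$, so $v_n^h\ge-\theta$ at all times. On the trans side we also have $v_n^h\le\theta$, since $h_n\le0$. Next consider
\[
w_n=(|v_n^y|-\theta)_+^2\,\one\{n\le s\}.
\]
When $|v_n^y|\ge\theta$ we have $|y_n|>r$, so the indicator is locally constant in time. Thus $w_n$ is continuously differentiable. If $w_n>0$, then $n<s$, so the neighbours of $n$ are on the trans side and $\frac d{dt}w_n\le(\Delta w)_n$. If $w_n=0$, then $\frac d{dt}w_n=0\le(\Delta w)_n$. As $w(0)=0$, we conclude that $w\equiv0$.
\end{proof}

By part (2) with $t'=0$ and \eqref{eq:theta},
\begin{equation}\label{eq:sup}
\PP\big(X(t)\in\cS\text{ for all }t\le t_*\big)\to1,\qquad \E\sup_{t\le t_*}\max_n|x_n(t)|^2\le CR^2 .
\end{equation}

\section{The force balance at the pore}\label{sec:balance}

Define two sets of configurations on which the balance fails:
\begin{align*}
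\Alow&=\cS\cap\{|x_{s+1+k}|<(1-\eta)\sigma k\},\\
\Aup&=\cS\cap\{K<s<N-K,\ \ |\xi_k^+|>|\xi_k^-|+(1+\eta)\sigma\}.
\end{align*}
In this section $g\in\mathcal D$ satisfies $\mu(g^2)=1$. We write $\mu_g=g^2\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu_g)$.

\begin{prop}\label{prop:balance}
Uniformly over $g$ with $\cE(g)\le\vartheta$, we have $\mu_g(\Aup)\to0$. Uniformly over such $g$ that also vanish on $\Omega_{N-1}$, we have $\mu_g(\Alow)\to0$.
\end{prop}

Fix a cell, and let $\lambda$ be the conditional law under $\mu$ of at most $Cj$ consecutive beads, given the remaining beads (of which there is at least one). Then $\lambda$ is a Gaussian measure restricted to a convex set, with precision matrix at least $cj^{-2}$. By the Bakry--\'Emery criterion \cite{BGL} it satisfies Poincar\'e and logarithmic Sobolev inequalities with constant $Cj^2$. Combining the latter with the entropy inequality, we have for every function $W$
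\begin{equation}\label{eq:BE}
\var_\lambda(g)\le Cj^2\lambda(|\nabla g|^2),\qquad
\lambda(g^2W)\le Cj^2\lambda(|\nabla g|^2)+\lambda(g^2)\log\lambda(e^W).
\end{equation}

\subsection{Comparing the slopes at different scales}

\begin{lem}\label{lem:slopes}
For powers of two $j\le j'\le N$,
\[
\|\xi_j^\pm-\xi_{j'}^\pm\|\le C\sqrt{L/j}+C\sqrt{j'\cE(g)} .
\]
Moreover, $(|x_{s+1}|-|\xi_1^+|)_+$ and $(|x_s|-|\xi_1^-|)_+$ have norm at most $C(1+\sqrt{\cE(g)})$.
\end{lem}

\begin{proof}
We treat the cis side, the trans side being symmetric. Fix a cell $\Omega_s$, and let $\lambda$ be the conditional law of the beads $s+1<n<s+1+2j$ given the others. It is a Gaussian bridge, or a Gaussian walk if $s+1+2j>N$, conditioned to stay on the cis side. By Lemma~\ref{lem:walk} the conditioning event has probability at least $c/j$.

Before conditioning, $U=j(\xi_j^+-\xi_{2j}^+)$ is a centred Gaussian vector whose coordinates have variance at most $j/2$. Hence $\lambda(e^{|U|^2/2j})\le Cj$. Apply \eqref{eq:BE} with $W=|U|^2/2j$, integrate over the other beads and sum over the cells. This gives
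\[
\|\xi_j^+-\xi_{2j}^+\|^2\le CL/j+Cj\cE(g),
\]
and the first claim follows by summing over dyadic scales.

Given all the other coordinates, $h_{s+1}$ is a Gaussian variable of variance at most $1$ conditioned to be positive. Its mean before conditioning is at most $h_{s+2}/2$ if $s+1<N$. So $(h_{s+1}-h_{s+2}/2)_+$ has a uniform Gaussian tail, and by \eqref{eq:BE} its norm is at most $C(1+\sqrt{\cE(g)})$. Finally,
\[
|x_{s+1}|-|\xi_1^+|\le r+2(h_{s+1}-h_{s+2}/2).
\]
If $s+1=N$, the mean is at most $0$ and the argument applies to $h_{s+1}$ itself.
\end{proof}

\subsection{Moving the pore inside a window}
A \emph{window} is a pair $0\le a<b\le N+1$ with $b-a\le2K+2$, together with fixed positions of the beads $n\le a$ on the trans side and of the beads $n\ge b$ on the cis side. The left side is \emph{free} if $a=0$, and the right side is free if $b=N+1$. Let $\Lambda=L^{1/4}$. The window is \emph{tame} if $|x_a|\le\Lambda\sigma K$ and $|x_b|\le\Lambda\sigma K$, each condition being imposed only when that side is not free.

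An index $i$ with $a<i<b-1$ is \emph{admissible} if it is at distance at least $K/2$ from each side that is not free. For such $i$, let $\mathcal Z_i$ be the integral of $e^{fi-H}$ over the beads $a<n<b$, subject to $x\in\Omega_i$. Let $\lambda_i$ be the corresponding probability measure. Define $\Psi(i)=fi-\Psi^-(i)-\Psi^+(i)$, where
\[
\Psi^-(i)=\begin{cases}\dfrac{|x_a|^2}{2(i-a)}&a\ge1,\\[2mm] \frac12\log i&a=0,\end{cases}
\qquad
\Psi^+(i)=\begin{cases}\dfrac{|x_b|^2}{2(b-i)}&b\le N,\\[2mm] \frac12\log(N-i)&b=N+1.\end{cases}
\]

\begin{lem}\label{lem:window}
The following hold uniformly over tame windows.
\begin{enumerate}
\item For admissible $i,i'$ we have $\log(\mathcal Z_i/\mathcal Z_{i'})=\Psi(i)-\Psi(i')+o(L)$.
\item If $i$ and $i+1$ are admissible, then
\[
|\lambda_{i+1}(g)-\lambda_i(g)|^2\le N^{9\kappa}\big(\lambda_i(|\nabla g|^2)+\lambda_{i+1}(|\nabla g|^2)\big).
\]
\end{enumerate}
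\end{lem}

The Poincar\'e inequality alone would give a factor $K^2$ in part (2). That would not suffice when $f$ is small.

\begin{proof}
\emph{Step 1: the beads at the pore.} Work in the cell $\Omega_i$. Let $w$ be a block of two or three consecutive beads that contains $i$ and $i+1$. On $\Omega_i$ we have $|h_i|+|h_{i+1}|=|h_{i+1}-h_i|$, so the weight of the bonds inside the block is at most $Ce^{-c|w|^2}$.

Integrating out one side of the block gives a factor $\mathcal Q(x)$, where $x$ is the outer bead of the block on that side. Suppose that the side ends at a fixed bead $z=(z^h,z^y)$ after $j$ bonds. Then $\mathcal Q$ is the Gaussian kernel times the probability that the bridge avoids the membrane. If $|z|\le C\Lambda j$, Lemma~\ref{lem:walk} gives
\begin{equation}\label{eq:Q}
ce^{-C\Lambda|x|-|x|^2}\le\frac{\mathcal Q(x)}{\mathcal Q_*}\le CL(L+|x|)e^{C\Lambda|x|},\qquad
\mathcal Q_*=j^{-d/2}e^{-|z|^2/2j}\min\Big(1,\frac{1+|z^h|}j\Big).
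\end{equation}
For a free side with $j$ bonds the same bounds hold with $\mathcal Q_*=(j+1)^{-1/2}$.

Since $\Lambda^2=o(L)$, integration over $w$ changes the product of the two factors $\mathcal Q_*$ only by $e^{o(L)}$. On a side that is not free, $j$ is comparable to $K$ for all admissible $i$. This proves (1). It also shows two further facts. The event $\{|w|>L\}$ has probability at most $N^{-20}$. Any fixed bounded set of allowed values of $w$ with positive volume has probability at least $N^{-o(1)}$.

\emph{Step 2: a covariance bound.} From now on $w=(x_i,x_{i+1},x_{i+2})$, and $\lambda$ is either $\lambda_i$ or $\lambda_{i+1}$. Let $p$ be a bounded function of $w$ that is unchanged when $y_i,y_{i+1},y_{i+2}$ all change sign. We claim that
\begin{equation}\label{eq:cov}
|\mathrm{Cov}_\lambda(g,p)|\le CLN^{4\kappa}\|p\|_\infty\,\lambda(|\nabla g|^2)^{1/2}.
\end{equation}
For $j=1,2,4,\dots,K/4$, let $\cF_j$ be generated by the beads $n\le i-j$ and $n\ge i+2+j$. Let $\cF_0$ be the full $\sigma$-field and let $\cF_K$ be trivial. Write $g_j$ and $p_j$ for the conditional expectations given $\cF_j$. Summing over consecutive indices $j<j'$ of this decreasing filtration,
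\[
\mathrm{Cov}_\lambda(g,p)=\sum\lambda\big((g_j-g_{j'})(p_j-p_{j'})\big).
\]
By \eqref{eq:BE} we have $\lambda((g_j-g_{j'})^2)\le Cj'^2\lambda(|\nabla g|^2)$. There are $O(L)$ terms, so it suffices to prove
\begin{equation}\label{eq:pj}
\var_\lambda(p_j)^{1/2}\le C\|p\|_\infty N^{4\kappa}/j\qquad(j\ge1).
\end{equation}
This is trivial for $j\le N^{4\kappa}$, so assume that $j$ is larger.

The function $p_j$ depends only on $z_-=x_{i-j}$ and $z_+=x_{i+2+j}$. If one of these indices lies beyond a free end, we omit that variable. Call $z_\pm$ \emph{typical} if $|z_\pm|\le N^\kappa\sqrt j$. Given $w$ with $|w|\le L$, each side is a Gaussian bridge or walk conditioned on an event of probability at least $c/N$. Before conditioning, its mean at distance $j$ has norm at most
\[
L+C\Lambda\sigma j\le L+C\Lambda N^{\kappa/2}\sqrt j .
\]
Hence $z_\pm$ are typical except with probability $N^{-10}$.

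Now condition on typical $z_\pm$. By \eqref{eq:Q} we again have $|w|\le L$ except with probability $N^{-20}$. The normal and tangential parts of $w$ are independent. The density of the normal part depends on $z_\pm$ through the factor
\[
Q_j(|h_i|,|z_-^h|)\,Q_j(h_{i+2},z_+^h),
\]
where $Q_j$ is the kernel of Lemma~\ref{lem:walk}. By part (3) of that lemma, the laws of the normal part for two typical values of $z_\pm$ are within $CN^{3\kappa}/j$ in total variation. The density of the tangential part is an even function that does not depend on $z_\pm$, multiplied by
\[
\exp\big((y_i\cdot z_-^y+y_{i+2}\cdot z_+^y)/j\big).
\]
As $p$ is even, we may replace this exponential by the hyperbolic cosine, which is $1+O(L^2N^{2\kappa}/j)$ on $\{|w|\le L\}$. Thus $p_j$ varies by at most $C\|p\|_\infty N^{3\kappa}/j$ over typical values. This proves \eqref{eq:pj}.

\emph{Step 3: crossing the face.} Let $E^\pm=\{0\le\pm h\le1,\ |y|\le r\}$. Let $\pi$ be the law of the beads of the window other than $i+1$ that is defined as follows. Its density is proportional to the Gaussian weight of the bonds not containing $i+1$, subject to the sign constraints and to $x_i\in E^-$, $x_{i+2}\in E^+$. Define $\lambda_i'$ and $\lambda_{i+1}'$ by adding to $\pi$ an independent bead $x_{i+1}$ that is uniform on $E^+$ and on $E^-$, respectively.

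The density of $\lambda_i'$ with respect to $\lambda_i$ is an even function of $w$. By Step 1 it is at most $N^{o(1)}$. The same holds for $\lambda_{i+1}'$ and $\lambda_{i+1}$. So \eqref{eq:cov} bounds both $\lambda_i'(g)-\lambda_i(g)$ and $\lambda_{i+1}'(g)-\lambda_{i+1}(g)$. Finally, under $\pi$ the bead $i+1$ may move freely in the cylinder $E^-\cup E^+$. The Poincar\'e inequality on this cylinder gives
\[
|\lambda_{i+1}'(g)-\lambda_i'(g)|^2\le C(\lambda_i'+\lambda_{i+1}')(|\nabla g|^2)\le N^{o(1)}(\lambda_i+\lambda_{i+1})(|\nabla g|^2).
\]
Combining the three bounds proves (2).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:balance}}
To a configuration in $\Omega_s$ we attach the window
\[
a=\max(s-K,0),\qquad b=\min(s+1+K,N+1).
\]
Put $\sigma^+=|x_b|/K$ if $b\le N$. Put $\sigma^-=|x_a|/K$ if $a\ge1$, and $\sigma^-=0$ otherwise.

On $\cS$ we have $|\xi_\ell^\pm|\le C\sigma$. Since $\cE(g)\le\vartheta$, Lemma~\ref{lem:slopes} gives
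\[
\|\xi_K^\pm-\xi_k^\pm\|=o(\sigma),\qquad \|\xi_K^\pm\one_\cS\|\le C\sqrt M\sigma,\qquad \|(|x_s|+|x_{s+1}|)\one_\cS\|\le C\sqrt L=o(\sigma K).
\]
Recall that $M=o(\Lambda^2)$. Hence, outside a subset of $\cS$ of $\mu_g$-measure $o(1)$, the window is tame, $|x_{s+1}|=o(\sigma k)$, and $\sigma^\pm=|\xi_k^\pm|+o(\sigma)$ on each side that is not free. It is therefore enough to show that the window is unlikely to be tame and to satisfy one of the following:
\begin{itemize}
\item[(F)] $b\le N$ and $(\sigma^+)^2\le(\sigma^-)^2+(1-\eta)\sigma^2$;
\item[(B)] $a\ge1$, $b\le N$ and $(\sigma^+)^2\ge(\sigma^-)^2+(1+\eta)\sigma^2$;
\item[(E)] $b=N+1$, in the case that $g$ vanishes on $\Omega_{N-1}$.
\end{itemize}

We move the pore from $s$ to a position $s^*$. In the three cases this is $s+\lceil K/L\rceil$, $s-\lceil K/L\rceil$ and $N-1$, respectively. All the indices $i$ from $s$ to $s^*$ are admissible, and $|s^*-s|\le K$. In cases (F) and (B), along this path,
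\[
\Psi'(i)=\tfrac12\big(\sigma^2+(\sigma^-)^2-(\sigma^+)^2\big)+O(\Lambda^2\sigma^2/L)-\frac{\one\{a=0\}}{2i},
\]
and the error term is $o(f)$. Apart from its logarithmic term, $\Psi$ thus increases by at least $\eta f/2$ at each step towards $s^*$. In case (E) we have $a\ge1$, and $\Psi$ is increasing. Since $fK\ge N^\kappa/2$, Lemma~\ref{lem:window}(1) yields
\[
\frac{\mathcal Z_s}{\mathcal Z_i}\le N^{o(1)}\Big(1+\frac Ks\Big)^{1/2}\ \text{ along the path},\qquad \frac{\mathcal Z_s}{\mathcal Z_{s^*}}\le\frac1N\ \text{ in cases (F) and (B)}.
\]
In case (E) we have $\lambda_{s^*}(g^2)=0$.

By \eqref{eq:BE}, Lemma~\ref{lem:window}(2) and the Cauchy--Schwarz inequality,
\[
\lambda_s(g^2)\le2\lambda_{s^*}(g^2)+CK^2\lambda_s(|\nabla g|^2)+CKN^{9\kappa}\sum_i\lambda_i(|\nabla g|^2),
\]
where the sum is over the path. Multiply by $\mathcal Z_s$ and integrate over the positions of the outside beads that belong to the case in question. Write $\cE_i=\int_{\Omega_i}|\nabla g|^2d\mu$. The $\mu_g$-measure of that case within $\Omega_s$ is then at most
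\[
\frac2N\,\mu_g(\Omega_{s^*})+CK^2\cE_s+KN^{9\kappa+o(1)}\Big(1+\frac Ks\Big)^{1/2}\sum_{|i-s|\le K}\cE_i .
\]
For each $i$, the sum of $(1+K/s)^{1/2}$ over $|s-i|\le K$ is at most $CK$. Summing over $s$ and using \eqref{eq:scales}, we obtain the bound
\[
\frac2N+N^{10\kappa}K^2\vartheta\le\frac2N+\frac{CMN^{12\kappa}}{f\ell}\le\frac2N+CMN^{12\kappa-\varepsilon}\longrightarrow0 .\qquad\qed
\]

\subsection{The force balance along the trajectory}

\begin{lem}\label{lem:time}
With probability tending to one,
\begin{equation}\label{eq:low}
\int_0^{\tau\wedge t_*}\one\{X(t)\in\Alow\}\,dt\le\eta T .
\end{equation}
Moreover,
\begin{equation}\label{eq:up}
\E\int_0^{t_*}\one\{K<s<N-K\}\big(|\xi_k^+|+|\xi_k^-|-(1+\eta)\sigma\big)_+\,dt=o(NR).
\end{equation}
\end{lem}

\begin{proof}
Apply the Feynman--Kac formula to the process started from $\mu$ and killed on $\Omega_{N-1}$. It gives
\[
\E_\mu\Big[\exp\Big(\vartheta\int_0^t\one\{X(t')\in\Alow\}dt'\Big);\ \tau>t\Big]\le\exp\Big(t\sup_g\big\{\vartheta\mu_g(\Alow)-\cE(g)\big\}\Big),
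\]
where the supremum is over normalized $g$ that vanish on $\Omega_{N-1}$. The expression in braces is negative when $\cE(g)>\vartheta$. By Proposition~\ref{prop:balance}, the supremum is therefore at most $o(\vartheta)$.

We use Markov's inequality and a union bound over the integers $t\le t_*$. Since $\vartheta T\ge MfN$, the $\PP_\mu$-probability that \eqref{eq:low} fails is at most $N^2e^{-\eta MfN/2}$. The initial density is at most $e^{C_0fN}$ and $M\to\infty$, so \eqref{eq:low} follows.

The integrand in \eqref{eq:up} is at most
\[
2|\xi_k^-|+|\xi_k^+|\,\one\{X(t)\in\Aup\cup\cS^c\}.
\]
By Lemma~\ref{lem:path}(3) and \eqref{eq:theta} we have $\E|\xi_k^-|\le6\E\theta/k=o(\sigma)$. Next apply Lemma~\ref{lem:slopes} with $g=\sqrt{\rho_t}$, and use \eqref{eq:diss} and \eqref{eq:sup}:
\[
\E\int_0^{t_*}|\xi_k^+|^2dt\le C\int_0^{t_*}\Big(\frac{R^2}{\ell^2}+\frac Lk+\ell\,\cE(\sqrt{\rho_t})\Big)dt\le C\sigma^2T .
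\]
By \eqref{eq:diss}, the times at which $\cE(\sqrt{\rho_t})>\vartheta$ have total length $O(T/M)$. Proposition~\ref{prop:balance} and \eqref{eq:sup} then give
\[
\int_0^{t_*}\PP(X(t)\in\Aup\cup\cS^c)\,dt=o(T).
\]
Since $\sigma T=NR$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{The translocation time and the scaling limit}\label{sec:time}

The next two subsections prove Proposition~\ref{prop:main}. Fix $u\in(0,1]$ and put $m=\lceil u(N-1)\rceil$.

\subsection{The upper bound}
If $u+3\eta<1$, let $\omega:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,u+\eta]$ and equal to $0$ on $[u+2\eta,1]$. Otherwise let $\omega\equiv1$. Put $\omega_n=\omega(n/N)$ and $a=(1-2\eta)\sigma k$, and define
\[
\Phi(t)=\sum_n\omega_nG_a(v_n(t))\ge0 .
\]
We work on the event that \eqref{eq:low} holds, that $3\theta\le\eta\sigma k$, and that $X(t)\in\cS$ for all $t\le t_*$. Its probability tends to one.

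Suppose that $t<\tau_m$ and $X(t)\notin\Alow$. Then $\nabla G_a(v_s)=0$ by Lemma~\ref{lem:path}(3). Also $D(v_{s+1+k})\ge a$, so $|\nabla G_a(v_{s+1+k})|=1$. There are at most $k+1$ bonds between these two beads, and $\omega_n=1$ along them. Hence
\[
a\sum|\nabla G_a(v_{n+1})-\nabla G_a(v_n)|^2\ge\frac a{k+1}\ge(1-3\eta)\sigma ,
\]
where the sum is over those bonds. We have $\sum_n|(\Delta\omega)_n|\le C/N$ and $G_a(v_n)\le AR$. Lemma~\ref{lem:path}(1) therefore gives
\[
\Phi'(t)\le CR/N-(1-3\eta)\sigma\,\one\{t<\tau_m,\ X(t)\notin\Alow\}.
\]
Integrating up to $t_*=o(N^2)$, we find
\[
(1-3\eta)\,\sigma\,(\tau_m\wedge t_*-\eta T)\le\Phi(0)+o(NR)\le NR\Big(\int_0^u|\gamma|+3\eta A+o(1)\Big).
\]
Since $\eta$ is arbitrary and $t_*=2AT$, this shows that $\tau_m/T\le\int_0^u|\gamma|+o(1)$ with high probability.

\subsection{The lower bound}
Let $\varphi=(\alpha,\beta):(0,u)\to\R\times\R^{d-1}$ be smooth and compactly supported, with $|\varphi|\le1$ and $\alpha\ge0$. The first coordinate of $\gamma$ is nonnegative, so the supremum of $I=\int\varphi\cdot\gamma$ over such $\varphi$ is $\int_0^u|\gamma|$. Write $\varphi_n=(\alpha_n,\beta_n)=\varphi(n/N)$, extended by zero, and define
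\[
F(x)=\sum_n\big(\alpha_n\max(h_n,0)+\beta_n\cdot y_n\big).
\]
Then $F(X(0))=(I+o(1))NR$.

\begin{lem}\label{lem:momentum}
For each deterministic $t\le t_*$, with probability tending to one,
\[
F(X(t))\ge(I-2\eta)NR-(1+\eta)\sigma t .
\]
\end{lem}

\begin{proof}
On $\Omega_s$ we split $\nabla F=V+V'$. Let
\[
\chi_n^+=\min\Big(1,\frac{(n-s-1)_+}k\Big),\qquad \chi_n^-=\min\Big(1,\frac{(s-n)_+}k\Big),\qquad V_n=\chi_n^+\varphi_n+\chi_n^-(0,\beta_n).
\]
The remainder $V'$ is supported on $2k+2$ beads around the pore, so $|V'|^2\le2k+2$.

The field $V$ is constant on $\Omega_s$. It vanishes at the beads $s$ and $s+1$. Its normal component is zero on the trans side and nonnegative on the cis side. Hence $V\cdot\mathbf n\le0$ on $\partial\Omega_s$, where $\mathbf n$ is the outward normal. Summation by parts gives
\[
V\cdot\Delta x=-\varphi_{s+1}\cdot\xi_k^+-(0,\beta_s)\cdot\xi_k^-+O\big(\max_n|x_n|/N\big).
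\]
As $\varphi$ vanishes near $0$ and $1$, it follows that
\begin{equation}\label{eq:flux}
V\cdot\Delta x\ge-\one\{K<s<N-K\}\big(|\xi_k^+|+|\xi_k^-|\big)-C\max_n|x_n|/N .
\end{equation}

Let $\psi:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2\eta]$ and to $1$ on $[-\eta,\infty)$. Put
\[
J(t)=\int\psi\Big(\frac{F+(1+\eta)\sigma t}{NR}-I\Big)\rho_t\,d\mu .
\]
Then $J(0)=1$ for large $N$, and we need to show that $J(t)\to1$. With $\psi'$ and $\psi''$ evaluated at the same argument as $\psi$,
\[
NR\,J'(t)=\int\psi'\,\big((1+\eta)\sigma\rho_t-V\cdot\nabla\rho_t-V'\cdot\nabla\rho_t\big)\,d\mu .
\]
We integrate the term containing $V$ by parts in each cell. The boundary terms are nonnegative, and $-\nabla H=\Delta x$. Also $|V\cdot\nabla F|\le N$. Therefore
\[
NR\,J'(t)\ge\E\big[\psi'\,\big((1+\eta)\sigma+V\cdot\Delta x\big)\big]-\frac CR-C\sqrt{k\,\cE(\sqrt{\rho_t})}.
\]
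By \eqref{eq:flux}, \eqref{eq:up} and \eqref{eq:sup}, the negative part of the first term has integral $o(NR)$ over $[0,t_*]$. The second term has integral $CT/R=CN/\sigma$, which is $o(NR)$ by \eqref{eq:scales}. By \eqref{eq:diss}, the third has integral at most
\[
C\sqrt{kTfN}\le C\sqrt\delta\,NR .
\]
Hence $J(t)\ge1-o(1)$.
\end{proof}

Suppose that $I>3\eta$, and take $t=(I-3\eta)T/(1+\eta)$. By the lemma, $F(X(t))\ge\eta NR$ with high probability.

Now suppose that $\tau_m\le t$. At time $\tau_m$ we have $|x_n|\le3\theta$ for all $n\le m$, by Lemma~\ref{lem:path}(3). Every $n$ with $\varphi_n\ne0$ satisfies $n\le m-cN$, and $t_*=o(N^2)$. So Lemma~\ref{lem:path}(2) with $t'=\tau_m$, together with \eqref{eq:theta} and \eqref{eq:sup}, shows that with high probability $|x_n(t)|=o(R)$ for all such $n$. Then $F(X(t))=o(NR)$.

We conclude that $\PP(\tau_m\le t)\to0$. Letting $\eta\to0$ and optimizing over $\varphi$ completes the proof of Proposition~\ref{prop:main}. \qed

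\subsection{Proofs of the theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Under the assumptions of Proposition~\ref{prop:main}, the convergence is uniform in $u$, because $\tau_m$ is monotone in $m$ and the limit is continuous. So the theorem holds in that case.

Suppose that it fails in general. Then along a subsequence the normalized maximum exceeds some $c>0$ with probability at least $c$. By tightness, the initial profile lies in a fixed compact set with probability at least $1-c/2$. Partition this set into at most $N$ pieces whose diameters tend to zero. Some piece has probability at least $c/4N$ and, conditionally on it, the maximum exceeds $c$ with probability at least $c/4$. Along a further subsequence these pieces converge to a single function $\gamma$.

The conditioned initial laws have density at most $(4N/c)e^{C_0fN}\le e^{(C_0+1)fN}$, by \eqref{eq:scales}. They satisfy the assumptions of Proposition~\ref{prop:main}, which is a contradiction.
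\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Take $R=\sqrt N$, so that \eqref{eq:range} holds with $\varepsilon/2$. By Lemma~\ref{lem:walk}(2), the unnormalized mass of $\Omega_s$ lies between $ce^{fs}/N$ and $Ce^{fs}$, up to a factor that does not depend on $s$. Hence $\mu(\Omega_1)^{-1}\le CN^2e^{fN}\le e^{2fN}$.

Under $\mu(\,\cdot\mid\Omega_1)$ and given $x_2$, the sequence $(h_n)_{n\ge2}$ is a Gaussian walk conditioned to stay positive, and $(y_n)_{n\ge2}$ is an independent Gaussian walk. A Gaussian walk started from $h\ge0$ stays positive for $n$ steps with probability between $c/\sqrt n$ and $C(1+h)/\sqrt n$. So the density of $(x_1,x_2)$ is bounded by a fixed integrable function.

From any fixed starting point, the rescaled conditioned walk converges to the Brownian meander \cite{Ig,Bo,DW}. Therefore the initial profile converges in distribution to $\gamma$, and Theorem~\ref{thm:gen} gives the result.
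\end{proof}

\appendix

\section{Gaussian walks conditioned to stay positive}

Let $\phi_j$ be the centred Gaussian density of variance $j$. For $x,z\ge0$, let $q_j(x,z)$ be the probability that a Brownian bridge from $x$ to $z$ of duration $j$ is positive at the times $1,\dots,j-1$. Put $Q_j(x,z)=\phi_j(x-z)q_j(x,z)$. Let $S_j(x)$ be the probability that a Brownian motion started from $x$ is positive at the times $1,\dots,j$.

\begin{lem}\label{lem:walk}
The following hold for $1\le j\le N$ and large $N$.
\begin{enumerate}
\item $c\min\big(1,\frac{1+z}j\big)\le q_j(x,z)\le CL(L+x)\min\big(1,\frac{1+z}j\big)$.
\item $cj^{-1/2}\le S_j(x)\le C(L+x)j^{-1/2}$.
\item If $j\ge N^{4\kappa}$, $x,x'\le L$ and $z,z'\le N^\kappa\sqrt j$, then
\[
\frac{Q_j(x,z')\,Q_j(x',z)}{Q_j(x,z)\,Q_j(x',z')}=1+O(N^{3\kappa}/j).
\]
\end{enumerate}
\end{lem}

\begin{proof}
A bridge of duration $j$ from $x$ to $z$ stays positive at all real times with probability $1-e^{-2xz/j}$. Consequently, a path that is nonnegative at the integer times goes below $-L$ with conditional probability at most $je^{-2L^2}\le\frac12$. This gives
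\[
q_j(x,z)\le2\big(1-e^{-2(x+L)(z+L)/j}\big),
\]
which is the upper bound in (1). The upper bound in (2) follows in the same way from the reflection principle.

For the lower bounds we may take $x=0$, by monotonicity. The cyclic lemma gives $q_j(0,z)\ge q_j(0,0)=1/j$, and Sparre Andersen's theorem gives $S_j(0)\ge cj^{-1/2}$; see \cite[Chapter XII]{Fe}. If $z\ge1$ and $j\ge2$, the bridge exceeds $1$ at time $1$ with probability at least $c$. It then stays positive with probability at least $1-e^{-2z/j}$. This proves (1) and (2).

For (3), we may assume that $x<x'$ and $z<z'$. We apply the path-switching argument of Karlin and McGregor \cite{KM} to Brownian motion killed when it is negative at one of the times $1,\dots,j-1$. It gives
\[
Q_j(x,z)Q_j(x',z')-Q_j(x,z')Q_j(x',z)=\phi_j(x-z)\,\phi_j(x'-z')\,P,
\]
where $P$ is the probability that independent bridges from $x$ to $z$ and from $x'$ to $z'$ survive and do not meet. Up to an error $2je^{-2L^2}$, $P$ is at most the probability that they stay above $-L$ and do not meet. The latter probability is given by the same determinant for the kernel
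\[
\tilde Q(x,z)=2\phi_j(0)\,e^{-((x+L)^2+(z+L)^2)/2j}\,\sinh\frac{(x+L)(z+L)}j .
\]
The arguments of the hyperbolic sines are at most $4LN^\kappa/\sqrt j\le1$, and $\sinh u=u(1+O(u^2))$. The leading terms cancel in the determinant, which is therefore at most
\[
CL^2N^{2\kappa}j^{-1}\,\tilde Q(x,z)\,\tilde Q(x',z').
\]
By the lower bound in (1), $\tilde Q\le CL^2Q_j$ in this range. Dividing by $Q_j(x,z)Q_j(x',z')$, we find that the ratio in (3) differs from $1$ by at most
\[
CL^6N^{2\kappa}/j+Cj^3e^{-2L^2}.\qedhere
\]
\end{proof}

\end{document}
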